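\documentclass[10pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{When Bell's theorem on a cycle of measurements is equivalent to the second law of thermodynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Braunstein--Caves entropy inequality expresses the second law for a cyclic process in which measurement records are written and erased. We determine when this one inequality, imposed after all local processing with shared randomness, is equivalent to the existence of a classical model. For a cycle of $n$ measurements the equivalence holds if and only if $n=3$, which is Wigner's arrangement, or some measurement has at most two outcomes. This answers a question of Chaves. In particular, there are nonlocal correlations of two qutrits that violate no two-setting Shannon entropy inequality, however large the processed records are. We also prove the conjecture of Vilasini and Colbeck on isotropic three-outcome correlations, for Shannon and Tsallis entropies, and show that its threshold $4/7$ ceases to hold for larger records.
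\end{abstract}

\section{Introduction}

Wigner obtained a Bell inequality by sorting perfectly anticorrelated particle pairs into eight populations and noting that no population is negative \cite{Wigner}. Durham attached a Boltzmann entropy to each population and proposed that Bell's theorem is a form of the second law \cite{Durham}. Those entropies exist only when a classical model does, so the argument gives no entropic test of the observed data and no converse. An equivalence requires a law, stated in observable entropies, that holds \emph{exactly} when a classical model exists.

The natural candidate is the inequality of Braunstein and Caves \cite{BC}. Its three-variable form was studied by Cerf and Adami \cite{CA} and related to the second law by Durham \cite{Durham08}. On its own it misses many nonlocal correlations. Chaves showed, however, that for a cycle of \emph{two-outcome} measurements it detects all of them once the outcomes are processed with shared randomness, and he asked whether this remains true for any number of outcomes \cite{Chaves}. Vilasini and Colbeck gave numerical evidence against this for two settings and three outcomes. They conjectured that isotropic correlations of visibility at most $4/7$ violate neither the Shannon nor the Tsallis form of the inequality after any processing with three outputs \cite{VC}.

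In this article we settle both problems. We prove that the equivalence is exact in Wigner's arrangement for any number of outcomes, and on any cycle that contains a two-outcome measurement. We prove that it fails on every other cycle. We then prove the conjecture of Vilasini and Colbeck and show that its restriction to three outputs is essential.

\section{Paired measurements}

Consider $n\ge3$ measurements $X_1,\dots,X_n$ with finite outcome sets, arranged in a cycle so that only neighbors can be performed together. A \emph{box} $P$ is a list of distributions for the pairs $(X_1,X_2),\dots,(X_{n-1},X_n),(X_1,X_n)$ that agree on each single $X_i$. It is \emph{classical} if these are the marginals of one joint distribution.

For $n=4$, let Alice choose between $X_1$ and $X_3$ and Bob between $X_2$ and $X_4$. This is the two-setting Bell experiment, and classical means Bell local \cite{Fine}. In Wigner's arrangement Alice measures along $\hat{\mathbf a}$ or $\hat{\mathbf c}$, Bob measures along $\hat{\mathbf c}$ or $\hat{\mathbf b}$, and the two outcomes along $\hat{\mathbf c}$ determine each other. Identifying these two gives $n=3$.

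The observers may record
\begin{equation}\label{proc}
Y_i=\varphi_i(X_i,\Lambda)
\end{equation}
in place of $X_i$. Here $\Lambda$ is a finite shared random variable independent of the box, and the records take values in arbitrary finite sets. A \emph{processing} is any mixture of operations that rotate or reflect the cycle and then apply (\ref{proc}). Processings compose, and they preserve classicality. Every classical box is a processing of every box, since $\varphi_i$ may ignore $X_i$.

For $n=4$ this covers all local operations with shared randomness, with or without exchange of the parties, that turn one copy of $P$ into a two-setting box. Indeed, a deterministic local operation either permutes a party's settings or uses only one of them, and in the latter case the result is classical.

Our main example is the \emph{isotropic box} $P_\epsilon$, $0\le\epsilon\le1$, with outcomes in $\Z_3$. Put
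$$
p=\frac{1+2\epsilon}{3},\qquad r=\frac{1-\epsilon}{3}.
$$
In each pair the first outcome is uniform and independent of the difference of the two. The differences $X_{i+1}-X_i$ take the values $0,1,2$ with probabilities $\mu=(p,r,r)$, and $X_n-X_1$ takes them with probabilities $\nu=(r,r,p)$. Residues in $\{0,1,2\}$ are subadditive, so a joint distribution would require $r+2p\le3(n-1)r$. For $n=4$ this is the inequality of Collins et al.\ \cite{CGLMP}. Thus $P_\epsilon$ is nonclassical when $\epsilon>(n-2)/n$.

A rotation or reflection of $P_\epsilon$ can be undone by shifting outcomes and possibly negating all of them. Hence every processing of $P_\epsilon$ has the form (\ref{proc}). Also, $P_{\epsilon'}$ is a processing of $P_\epsilon$ whenever $\epsilon'\le\epsilon$, obtained by mixing in uniform noise.

\section{Entropy and Kelvin's principle}

With entropies in bits, define the observable quantity
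\begin{equation}\label{W}
W(Y)=\sum_{i=1}^{n-1}H(Y_{i+1}|Y_i)-H(Y_n|Y_1).
\end{equation}
If the records have a joint distribution, the sum is at least $H(Y_2\cdots Y_n|Y_1)$ by the chain rule, and so
\begin{equation}\label{law}
W(Y)\ \ge\ H(Y_2\cdots Y_{n-1}|Y_1Y_n)\ \ge\ 0 .
\end{equation}
The statement $W\ge0$ is the Braunstein--Caves inequality. Fritz and Chaves proved that its $n$ rotations, together with the basic inequalities for single pairs, imply every linear inequality among the observable Shannon entropies that holds for all classical boxes \cite{FC}.

Equation (\ref{law}) has a thermodynamic reading. In the limit of many copies, erasing a record $Y'$ with access to $Y$ costs work $H(Y'|Y)$ per copy, in units of $k_BT\ln2$, and the reverse process yields the same amount \cite{Landauer,delRio}. Start with $Y_1$ and blank registers. Write $Y_n$, write the intermediate records, and then erase $Y_n,\dots,Y_2$ in turn, each with the help of its predecessor. The registers return to their initial state, and the net work consumed is $W-H(Y_2\cdots Y_{n-1}|Y_1Y_n)$. Kelvin's principle says that this cannot be negative. This is the sense in which we call $W\ge0$ a second law. Our proofs use only the definition (\ref{W}).

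Call a box \emph{passive} if $W\ge0$ after every processing. Classical boxes are passive, and the question is the converse. We shall prove the following.

\medskip\noindent\textbf{Theorem 1.} \emph{Fix $n\ge3$ and numbers of outcomes $d_1,\dots,d_n$. The passive boxes are exactly the classical boxes if and only if $n=3$ or $\min_i d_i\le2$.}

\medskip\noindent\textbf{Theorem 2.} \emph{For $n\ge4$ the box $P_\epsilon$ is passive but not classical whenever}
$$
\frac{n-2}{n}<\epsilon\le\frac{9n-17}{9n+1}.
$$
\emph{For $n=4$ this range is $1/2<\epsilon\le19/37$, and these boxes have a quantum realization.}

\medskip\noindent\textbf{Theorem 3.} \emph{Let $n=4$.}

(a) \emph{Every processing of $P_\epsilon$ with at most three values per record has $W\ge0$ if and only if $\epsilon\le4/7$. For $\epsilon\le4/7$ the inequality also holds for every Tsallis entropy of order $q>1$.}

(b) \emph{With larger records, $W<0$ can be reached for every $\epsilon>10/19$.}

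\medskip
The interval in Theorem 2 has length $2/(n(9n+1))>0$. After adding unused outcomes, Theorem 2 therefore gives the `only if' half of Theorem 1.

\section{Equivalence}

\subsection*{Records from subspaces}

We use the standard passage from subspaces to random variables \cite{HRSV}. Assign to each outcome $x$ of $X_i$ a subspace $U_{i,x}$ of a finite-dimensional space over a finite field $\F$. Put $\kappa(U,V)=\dim(U+V)-\dim U$ and
\begin{equation}\label{Delta}
\Delta=\sum_{i=1}^{n-1}\E\,\kappa(U_{i,X_i},U_{i+1,X_{i+1}})-\E\,\kappa(U_{1,X_1},U_{n,X_n}).
\end{equation}
Let $\Lambda$ consist of $L$ independent uniformly random linear functionals. Let $Y_i$ consist of $X_i$ and the restrictions of these functionals to $U_{i,X_i}$. The restrictions to two subspaces carry the same information as the restriction to their sum. Hence, for $i$ and $j$ equal or neighboring,
$$
H(Y_iY_j)=H(X_iX_j)+L\log|\F|\;\E\dim(U_{i,X_i}+U_{j,X_j}).
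$$
It follows that $W(Y)=W(X)+L\Delta\log|\F|$. Since $L$ is arbitrary, \emph{a passive box has $\Delta\ge0$ for every assignment of subspaces}.

\subsection*{Wigner's arrangement}

Let $n=3$, let $P$ be nonclassical, and label the outcomes of $X_2$ by $1,\dots,d$. A hyperplane separates $P$ from the classical polytope. So there are functions with $f(a,b)+g(b,c)\le k(a,c)$ for all outcomes $a,b,c$, and
\begin{equation}\label{viol}
\E f(X_1,X_2)+\E g(X_2,X_3)>\E k(X_1,X_3).
\end{equation}
We may take $k(a,c)=\max_b[f(a,b)+g(b,c)]$. With $k$ so defined, (\ref{viol}) survives small perturbations of $f$ and $g$, a common positive rescaling, and the addition of constants. We may therefore assume that $f$ and $g$ take values in $\{0,1,\dots,M\}$. Set $f(a,0)=g(0,c)=0$.

In $\F^{2Md}$ let $B_b$ be the span of the first $2Mb$ coordinate vectors. For each $a$ and each $j=1,\dots,d$, we will choose $M+f(a,j)-f(a,j-1)\ge0$ vectors in $B_j$, said to be of level $j$. Let $A_a$ be the span of these vectors over all levels. Define $C_c$ in the same way, with $M+g(j,c)-g(j-1,c)$ vectors of level $j$. However the vectors are chosen, counting those of level above $b$ gives
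\begin{equation}\label{upper}
\begin{split}
\dim(A_a+B_b)&\le M(d+b)+f(a,d)-f(a,b),\\
\dim(B_b+C_c)&\le M(d+b)+g(d,c)-g(b,c).
\end{split}
\end{equation}
We claim that they can be chosen so that, for all $a$ and $c$,
\begin{equation}\label{lower}
\dim(A_a+C_c)\ge2Md+f(a,d)+g(d,c)-k(a,c).
\end{equation}

Treat the free coordinates of all the vectors as distinct indeterminates. Fix $a$ and $c$, and form the bipartite graph that joins each level-$j$ vector of $A_a$ or $C_c$ to the coordinates $1,\dots,2Mj$. Given a vertex cover, let $j$ be the highest level of a vector outside it, with $j=0$ if there is none. The cover contains $2Mj$ coordinates and all vectors of level above $j$. Its size is thus at least
$$
2Mj+2M(d-j)+f(a,d)-f(a,j)+g(d,c)-g(j,c),
$$
which is at least the right side of (\ref{lower}). By K\"onig's theorem there is a matching whose size is the right side of (\ref{lower}). The corresponding minor of the matrix of vectors is a nonzero polynomial, because different matchings contribute different monomials. The product of these minors over all $(a,c)$ is nonzero at some point if $\F$ is large enough. This proves the claim.

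Now use $A_a$, $B_b$, $C_c$ in (\ref{Delta}). Since $\dim B_b=2Mb$, equations (\ref{upper}) and (\ref{lower}) give
\begin{align*}
\Delta&=\E\dim(A_{X_1}+B_{X_2})+\E\dim(B_{X_2}+C_{X_3})-\E\dim B_{X_2}-\E\dim(A_{X_1}+C_{X_3})\\
&\le\E k(X_1,X_3)-\E f(X_1,X_2)-\E g(X_2,X_3)<0 .
\end{align*}
Thus \emph{for $n=3$ every passive box is classical, whatever the numbers of outcomes}.

\subsection*{One binary measurement}

Let $n$ be arbitrary and choose a set $S_i$ of outcomes for each $i$. Take $U_{i,x}=0$ for $x\in S_i$ and $U_{i,x}=\F$ otherwise. This is the embedding of probabilities into entropies used in \cite{CLG}. The condition $\Delta\ge0$ becomes the chained form of Wigner's inequality,
\begin{equation}\label{cut}
P(X_1\in S_1,\,X_n\notin S_n)\le\sum_{i=1}^{n-1}P(X_i\in S_i,\,X_{i+1}\notin S_{i+1}).
\end{equation}

Suppose that (\ref{cut}) holds for all choices of sets and that $X_1$ takes values in $\{0,1\}$. We build a joint distribution by the familiar argument for two commodities in an Eulerian directed network. (For $n=4$, the sufficiency of such inequalities was conjectured by Pironio \cite{Pironio}.)

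Put $X_{n+1}=X_1$. Form a network with nodes $(i,x)$, $1\le i\le n+1$, and arcs $(i,x)\to(i+1,y)$ of capacity $P(X_i=x,X_{i+1}=y)$. At each node with $2\le i\le n$ the incoming and outgoing capacities are equal. Delete $(1,1)$ and $(n+1,1)$ for the moment. A cut separating $(1,0)$ from $(n+1,0)$ is then specified by sets $S_1=\{0\},S_2,\dots,S_n$. Its capacity is the right side of (\ref{cut}) plus $P(X_1=0,X_n\in S_n)$, hence at least $P(X_1=0)$.

By the max-flow min-cut theorem there is a flow of value $P(X_1=0)$ from $(1,0)$ to $(n+1,0)$. It saturates all arcs at these two nodes, so the unused capacity of the full network is a flow from $(1,1)$ to $(n+1,1)$. Decompose both flows into paths. Every path ends at the value of $X_1$ at which it began, so the path weights form a joint distribution with marginals $P$.

Thus \emph{a box that obeys (\ref{cut}) and has a binary $X_1$ is classical}. Passive boxes obey (\ref{cut}) in every rotation, so the `if' half of Theorem 1 is proved.

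\section{Inequivalence}

\subsection*{A normal form}

Assume that $r\ge1/(2n-1)$, which for $n=4$ means $\epsilon\le4/7$. We first check that $P_\epsilon$ obeys (\ref{cut}). Let $\chi_i$ be the indicator of $X_i\in S_i$. Since $P(\chi_i\ne\chi_j)=2P(\chi_i=1,\chi_j=0)-\E\chi_i+\E\chi_j$, inequality (\ref{cut}) is equivalent to
\begin{equation}\label{sym}
P(\chi_1\ne\chi_n)\le\sum_{i=1}^{n-1}P(\chi_i\ne\chi_{i+1}).
\end{equation}
If some $\chi_i$ is constant, the others lie on a path and can be joined as a Markov chain, so (\ref{sym}) holds. Otherwise every $S_i$ has one or two elements, and for neighbors $i,j$
$$
3P(\chi_i\ne\chi_j)\in
\begin{cases}
\{4r,\ 2-2r\}&\text{if }|S_i|=|S_j|,\\
\{1+2r,\ 3-4r\}&\text{if }|S_i|\ne|S_j|.
\end{cases}
$$
The smaller value is listed first, and $4r\le1+2r$. If $|S_1|=|S_n|$ it suffices that $2-2r\le4(n-1)r$. If not, the size changes somewhere along the chain, and it suffices that $3-4r\le1+2r+4(n-2)r$. Both conditions say $r\ge1/(2n-1)$.

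Now fix a value $\lambda$ of $\Lambda$ in (\ref{proc}). If some $\varphi_j(\cdot,\lambda)$ is not injective, the resulting box has a record with at most two values, and it obeys (\ref{cut}) in every rotation. It is therefore classical and can be produced from extra shared randomness alone. We conclude that \emph{every processing of $P_\epsilon$ can be written as (\ref{proc}), where all the maps $\varphi_i(\cdot,\Lambda)$ are injective on an event of some probability $\theta$, and all are constant off that event}.

\subsection*{An inequality for twelve records}

Let $n\ge4$. Let $Z_{i,a}$, for $1\le i\le n$ and $a\in\Z_3$, be finite random variables whose joint distribution is invariant under the simultaneous shift $a\mapsto a+1$. Put
$$
h_i(s)=H(Z_{i+1,s}|Z_{i,0}),\qquad h(s)=H(Z_{n,s}|Z_{1,0}).
$$
For a word $s_1\cdots s_{n-1}$ over $\Z_3$ put $\sigma_{s_1\cdots s_{n-1}}=\sum_ih_i(s_i)-h(\sum_is_i)$. Words of length three are understood to be padded on the right with zeros. We claim that
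\begin{equation}\label{key}
h_2(2)-h_2(1)\le\sigma_{011}+\sigma_{110}+\sigma_{200}+2\sigma_{020}+\sigma_{002}+\sigma_{100}+\sigma_{001}.
\end{equation}
This says that entropies cannot imitate the Bell inequality of Section 2, for which $h_i(s)$ and $h(s)$ would have to equal $s$ up to constants and the right side would vanish. Hutter found a related obstruction, by linear programming, to realizing finite metrics as information distances \cite{Hutter}.

It suffices to prove (\ref{key}) for $n=4$, because $h(s)\le H(Z_{4,s}|Z_{1,0})+\sum_{i\ge4}h_i(0)$. Write $A_a,B_a,C_a,D_a$ for $Z_{1,a},\dots,Z_{4,a}$. Then $\sigma_{s_1s_2s_3}$ is the value of $W$ on any chain $(A_a,B_b,C_c,D_d)$ whose indices advance by $s_1,s_2,s_3$. For any four jointly distributed variables the chain rule gives
$$
W(A,B,C,D)=I(A:C|B)+I(AB:D|C)+H(BC|AD).
$$
Also $H(B|AC)=I(B:D|AC)+H(B|ACD)$, and $W$ is unchanged when the chain is reversed. Hence
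\begin{equation}\label{three}
\max\{I(A:D|BC),\ H(B|AC),\ H(C|BD)\}\le W(A,B,C,D).
\end{equation}

Let $\mathbf B=B_0B_1B_2$, $\mathbf C=C_0C_1C_2$ and $\psi(\cdot)=I(\mathbf B:\mathbf C|\,\cdot\,)$. We have
$$
\psi(B_bC_c)=H(\mathbf BC_c)+H(B_b\mathbf C)-H(\mathbf{BC})-H(B_b)-h_2(c-b).
$$
By shift invariance only the last term depends on $b$ or $c$. So the left side of (\ref{key}) equals $\psi(B_0C_1)-\psi(B_1C_0)$. By the chain rule,
\begin{align*}
\psi(B_0C_1)&=I(B_1:C_0C_2|B_0C_1)+I(B_2:C_0|B_0B_1C_1)+\psi(B_0B_1C_0C_1)\\
&\le I(B_1:C_0C_2|B_0C_1)+I(B_1B_2:C_0|B_0C_1)+\psi(B_1C_0).
\end{align*}
We bound the two mutual informations using the general inequality $I(U:V|Z)\le I(A:D|Z)+H(U|AZ)+H(V|DZ)$ and then (\ref{three}), term by term:
\begin{align*}
I(B_1:C_0C_2|B_0C_1)&\le I(A_0:D_2|B_0C_1)+H(B_1|A_0C_1)+H(C_0|B_0D_2)+H(C_2|B_0D_2)\\
&\le\sigma_{011}+\sigma_{100}+\sigma_{002}+\sigma_{020},\\
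I(B_1B_2:C_0|B_0C_1)&\le I(A_2:D_1|B_0C_1)+H(B_1|A_2C_1)+H(B_2|A_2C_1)+H(C_0|B_0D_1)\\
&\le\sigma_{110}+\sigma_{200}+\sigma_{020}+\sigma_{001}.
\end{align*}
Adding these proves (\ref{key}).

Regard $h_i$ and $h$ as vectors indexed by $s=0,1,2$. Collecting terms, (\ref{key}) reads
\begin{equation}\label{key2}
\sum_{i=1}^{n-1}\mu_i''\cdot h_i\ \ge\ \nu''\cdot h,
\end{equation}
where $\mu_1''=\mu_3''=\frac18(5,2,1)$, $\mu_2''=\frac18(4,3,1)$, $\mu_i''=(1,0,0)$ for $i\ge4$, and $\nu''=\frac18(0,2,6)$.

\subsection*{Passive boxes that are not classical}

For Theorem 2 it suffices to treat the largest $\epsilon$. Put $N=9n+1$, so that
$$
N\mu=(N-12,6,6),\qquad N\nu=(6,6,N-12).
$$
Here $r=6/N\ge1/(2n-1)$, so the normal form applies.

We split $P_\epsilon$ into a part governed by (\ref{key2}) and a classical part. Form a list of words of length $n-1$ from the following three groups.
\begin{enumerate}
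\item Take six copies of the zero word.
\item Take the word whose only nonzero letter is a $2$ in position $i$, four times for each $i\le3$ and six times for each $i\ge4$. This gives $6n-12$ words.
\item Take $3n-9$ words in the letters $0,1$, which together have $2,0,2,6,\dots,6$ ones in positions $1,2,3,4,\dots,n-1$. Deal these $6n-20$ ones to the words cyclically, in order of position. No position has more than $3n-9$ ones, so no word receives the same position twice. Two words receive a single $1$ and the rest receive two.
\end{enumerate}
The list has $N-16$ entries, and no word occurs more than six times. Let $\Pi$ be a uniformly random entry, regarded as a word. Let $\mu_i'$ be the law of its $i$-th letter and $\nu'$ the law of the sum of its letters. The sums $0,1,2$ occur $6$, $2$ and $9n-23$ times. With $t=16/N$, counting letters gives
\begin{equation}\label{split}
\mu=(1-t)\mu_i'+t\mu_i''\quad\text{for every }i,\qquad\nu=(1-t)\nu'+t\nu''.
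\end{equation}

Fix a processing in normal form. Let $R$ be uniform on $\Z_3$ and let $S$ have law $\rho$, with $R,S,\Lambda$ independent. Define
$$
G_i(\rho)=H\big(\varphi_{i+1}(R+S,\Lambda)\,\big|\,\varphi_i(R,\Lambda)\big),\qquad
G(\rho)=H\big(\varphi_n(R+S,\Lambda)\,\big|\,\varphi_1(R,\Lambda)\big).
$$
Then $W(Y)=\sum_iG_i(\mu)-G(\nu)$. The variables $Z_{i,a}=\varphi_i(R+a,\Lambda)$ are jointly distributed and shift invariant. For them, $h_i(s)$ and $h(s)$ are the values of $G_i$ and $G$ at the point mass on $s$. We make three estimates.

First, conditional entropy is concave, so (\ref{split}) gives
\begin{equation}\label{e1}
G_i(\mu)\ge(1-t)G_i(\mu_i')+t\,\mu_i''\cdot h_i .
\end{equation}

Second, generate $S$ with law $\nu$ together with a label $\tau$, independently of $R$ and $\Lambda$. With probability $1-t$, draw $S$ from $\nu'$ and put $\tau=*$. Otherwise draw $S$ from $\nu''$ and put $\tau=S$. Given $\Lambda$, the pair $(Y_1,Y_n)$ is a function of $(R,S)$, and this function is constant with probability $1-\theta$. Hence
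$$
I(\tau:Y_n|Y_1)\le I(\tau:Y_1Y_n|\Lambda)\le\theta\,I(\tau:S)=\theta\,[H(\nu)-(1-t)H(\nu')].
$$
Since $G(\nu)=H(Y_n|Y_1\tau)+I(\tau:Y_n|Y_1)$, we obtain
\begin{equation}\label{e2}
G(\nu)\le(1-t)G(\nu')+t\,\nu''\cdot h+\theta\,[H(\nu)-(1-t)H(\nu')].
\end{equation}

Third, take $\Pi$ independent of $R$ and $\Lambda$, and set $X_1'=R$, $X_{i+1}'=X_i'+\Pi_i$ and $Y_i'=\varphi_i(X_i',\Lambda)$. These records have a joint distribution, so (\ref{law}) and further conditioning give
\begin{equation}\label{e3}
\sum_iG_i(\mu_i')-G(\nu')=W(Y')\ge H(Y_2'\cdots Y_{n-1}'|X_1'X_n'\Lambda)=\theta\,[H(\Pi)-H(\nu')].
\end{equation}
The last equality holds because injective maps reveal $\Pi$ and constant maps reveal nothing.

Combining (\ref{key2}) with (\ref{e1})--(\ref{e3}), we find
\begin{equation}\label{final}
W(Y)\ge\frac{\theta}{N}\,\big[(N-16)H(\Pi)-NH(\nu)\big].
\end{equation}
The bracket does not depend on the processing, and it remains to see that it is positive. We have
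$$
NH(\nu)=12\log\frac N6+(N-12)\log\frac{N}{N-12}\le12\log\frac{eN}{6}<12\log\frac N2 .
$$
For $n=4$ the words have multiplicities $6,4,4,4,1,1,1$, and
$$
21H(\Pi)=12\log\big(5.25\cdot3.5^{1/2}\cdot21^{1/4}\big)>12\log(5.25\cdot1.8\cdot2)>12\log\tfrac{37}{2}.
$$
For $n\ge5$ put $K=N-16\ge30$. Then $KH(\Pi)\ge K\log(K/6)\ge12\log(K^2/36)$, and $K^2/36>(K+16)/2=N/2$. Thus \emph{$P_\epsilon$ is passive for all $\epsilon\le(9n-17)/(9n+1)$}.

For the quantum realization with $n=4$ we use the measurements of \cite{CGLMP} on the state $3^{-1/2}\sum_{j=0}^2|jj\rangle$. For $k=1,3$ Alice measures $X_k$ in the basis
$$
3^{-1/2}\sum_{j=0}^2e^{2\pi\mathrm ij(x+k/4)/3}|j\rangle,\qquad x\in\Z_3 .
$$
For $k=2,4$ Bob uses the complex conjugates of the vectors given by the same formula. The differences $X_{k+1}-X_k$ have law
$$
(q_0,q_1,q_2)=\tfrac19\big(4+2\sqrt3,\ 4-2\sqrt3,\ 1\big),
$$
and $X_4-X_1$ has law $(q_2,q_1,q_0)$. Now consider the classical box with $X_1$ uniform and successive differences drawn uniformly from $100,010,001,110,101,011$. Its corresponding laws are $(\frac12,\frac12,0)$ and $(0,\frac12,\frac12)$. As $q_1<q_2$, some mixture of the two boxes is isotropic, with $r<1/9$. So every $P_\epsilon$ with $\epsilon\le2/3$ arises from two qutrits and shared randomness. This completes the proofs of Theorems 1 and 2.

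\subsection*{Records with three values}

We turn to Theorem 3(a). For $\epsilon>4/7$ the sets $S_i=\{0\}$ violate (\ref{sym}). The binary box of indicators is then nonlocal, and Chaves' theorem for two outcomes \cite{Chaves} supplies a violation with binary records, as noted in \cite{VC}. For the other direction, which is the conjecture, we may take $\epsilon=4/7$. Every pair probability of $P_\epsilon$ is then $5/21$ or $1/21$.

There are $21$ strings in $\Z_3^4$ that change value at most once. At two consecutive positions, each pair of equal letters occurs in five of them and each pair of unequal letters in one. The uniform distribution on these strings therefore has the same $(1,2)$, $(2,3)$ and $(3,4)$ marginals as $P_\epsilon$.

By the normal form, a processed box with three values per record is $Q=\theta Q'+(1-\theta)Q''$. Here $Q'$ is a mixture of copies of $P_\epsilon$ with permuted outcomes, and $Q''$ has a joint distribution $J''$. Apply the same mixture of permutations to the uniform distribution just described, and call the result $J'$. Then $J'\le1/21$ on every string, whereas $Q'_{14}\ge1/21$ on each of the nine outcome pairs. The distribution $J=\theta J'+(1-\theta)J''$ has the same three consecutive marginals as $Q$.

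We claim that $Q_{14}$ majorizes $J$. Given a set $\mathcal A$ of $k\le9$ strings, choose a set $\mathcal B$ of $k$ pairs that contains the pair of end letters of each string in $\mathcal A$. Then
$$
J(\mathcal A)\le\frac{\theta k}{21}+(1-\theta)Q''_{14}(\mathcal B)\le Q_{14}(\mathcal B).
$$
For $k>9$ there is nothing to check, so the claim holds. Schur concavity and two applications of strong subadditivity now give
$$
H(Q_{14})\le H(J)\le H(Q_{12})+H(Q_{23})+H(Q_{34})-H(Q_2)-H(Q_3),
$$
which is $W\ge0$. The Tsallis entropy $(1-\sum_xp_x^q)/(q-1)$ is also Schur concave, and it is strongly subadditive for $q>1$ \cite{Furuichi}. It therefore satisfies the same display. Thus \emph{the conjecture of Vilasini and Colbeck holds on its whole range}.

\subsection*{Larger records}

For Theorem 3(b), attach to the three outcomes the following ordered lists of vectors in $\F_2^5$:
$$
0:\ (e_1,e_2,e_3,e_4),\qquad1:\ (e_2,e_3,e_4,e_5),\qquad2:\ (e_1+e_5,\ e_3,\ e_1+e_2,\ e_4).
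$$
Let $U_{i,x}$ be the span of the first $5-i$ vectors of list $x$. In coordinates $u_1,\dots,u_5$, the hyperplanes $U_{1,x}$ are $u_5=0$, $u_1=0$ and $u_1=u_2+u_5$.

If $y=x$ or $(x,y)=(0,1)$, then $U_{i+1,y}\subset U_{i,x}$ for $i=1,2,3$. For each of the other five ordered pairs $(x,y)$, the first vector of list $y$ lies outside $U_{1,x}$, and adjoining it to $U_{i,x}$ gives a space that contains $U_{i+1,y}$. So in all four terms of (\ref{Delta}), $\kappa$ equals $1$ on those five pairs and $0$ on the rest. Each of the five has probability $r/3$ for consecutive measurements. For $(X_1,X_4)$, three have probability $p/3$ and two have probability $r/3$. Hence
$$
\Delta=5r-\Big(p+\frac{2r}{3}\Big)=\frac{10-19\epsilon}{9},
$$
and \emph{$P_\epsilon$ is not passive when $\epsilon>10/19$}. This completes the proof of Theorem 3.

\section{Consequences}

In the arrangement that Durham considered, the proposed equivalence can be made exact. One inequality between erasure costs, imposed on all processed records, is as strong as the full set of Bell inequalities, for systems of any spin. Separable states give only classical boxes, so entanglement is necessary for $W<0$ in a Bell experiment. A negative value does not provide an engine that defeats Kelvin's principle. The cyclic process of Section 3 needs all the records at once, and $W<0$ shows that they cannot coexist.

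The equivalence is lost in the general two-setting experiment as soon as every measurement has three outcomes. For $1/2<\epsilon\le19/37$ the box $P_\epsilon$ is quantum and nonlocal. Yet by Theorem 2 and \cite{FC}, none of its processings violates any linear inequality among the observable Shannon entropies. For $10/19<\epsilon\le4/7$ the nonlocality is visible to entropy, but only in records larger than the outcomes from which they are made.

Our negative results concern processing of a single copy that keeps the same cycle of measurements. They do not address collective processing of many copies, or tests with additional settings. We have also not found the exact visibility at which the two-setting isotropic box ceases to be passive. It lies between $19/37\approx0.514$ and $10/19\approx0.526$.

\begin{thebibliography}{99}

\bibitem{Wigner} E. P. Wigner, Am. J. Phys. \textbf{38}, 1005 (1970).

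\bibitem{Durham} I. T. Durham, \emph{The necessity of entanglement and the equivalency of Bell's theorem with the second law of thermodynamics}, arXiv:1111.1746.

\bibitem{BC} S. L. Braunstein and C. M. Caves, Phys. Rev. Lett. \textbf{61}, 662 (1988).

\bibitem{CA} N. J. Cerf and C. Adami, Phys. Rev. A \textbf{55}, 3371 (1997), arXiv:quant-ph/9608047.

\bibitem{Durham08} I. T. Durham, \emph{The non-conditional nature of the Cerf-Adami inequalities and implications for thermodynamics}, arXiv:0801.0403.

\bibitem{Chaves} R. Chaves, Phys. Rev. A \textbf{87}, 022102 (2013), arXiv:1301.5714.

\bibitem{VC} V. Vilasini and R. Colbeck, Phys. Rev. Research \textbf{2}, 033096 (2020), arXiv:1912.01031.

\bibitem{Fine} A. Fine, Phys. Rev. Lett. \textbf{48}, 291 (1982).

\bibitem{CGLMP} D. Collins, N. Gisin, N. Linden, S. Massar, and S. Popescu, Phys. Rev. Lett. \textbf{88}, 040404 (2002).

\bibitem{FC} T. Fritz and R. Chaves, IEEE Trans. Inf. Theory \textbf{59}, 803 (2013), arXiv:1112.4788.

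\bibitem{Landauer} R. Landauer, IBM J. Res. Dev. \textbf{5}, 183 (1961).

\bibitem{delRio} L. del Rio, J. \AA berg, R. Renner, O. Dahlsten, and V. Vedral, Nature \textbf{474}, 61 (2011).

\bibitem{HRSV} D. Hammer, A. Romashchenko, A. Shen, and N. Vereshchagin, J. Comput. Syst. Sci. \textbf{60}, 442 (2000).

\bibitem{CLG} R. Chaves, L. Luft, and D. Gross, New J. Phys. \textbf{16}, 043001 (2014), arXiv:1310.0284.

\bibitem{Pironio} S. Pironio, \emph{All CHSH polytopes}, arXiv:1402.6914.

\bibitem{Hutter} M. Hutter, \emph{Properties of algorithmic information distance}, arXiv:2507.21988.

\bibitem{Furuichi} S. Furuichi, J. Math. Phys. \textbf{47}, 023302 (2006).

\end{thebibliography}

\end{document}
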